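\documentclass[a4paper,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumerate,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sW}{\mathsf W}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title[Exponential lower bounds for $m$-ovoids]{Exponential lower bounds for $m$-ovoids in finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

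\begin{document}

\begin{abstract}
We prove that, over any fixed finite field $\F_q$, the least $m$ for which a classical polar space of rank $r$ has an $m$-ovoid is $q^{\Theta(r)}$. For hyperbolic quadrics, parabolic quadrics of odd order and Hermitian spaces of odd projective dimension, the best earlier lower bound had order $r/\log r$.

We also show that, unless $m$ is exponentially large, the number of points of a partial $m$-ovoid on a random generator has nearly the same low moments as a Poisson variable. This gives upper bounds on partial $m$-ovoids far beyond the range of the Ramsey bound, and a random construction shows that they are close to optimal. The proofs rest on the polynomial Freiman--Ruzsa theorem.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a finite geometry is whether it contains a small set of points that is distributed with perfect regularity over its subspaces. In a finite classical polar space the natural subspaces to consider are the maximal ones, called \emph{generators}. For a positive integer $m$, an \emph{$m$-ovoid} is a set having exactly $m$ points on each generator, and a \emph{partial $m$-ovoid} is a set having at most $m$ points on each generator. These objects originate in work of Segre \cite{Segre}, Thas \cite{Thas81,Thas89}, and Shult and Thas \cite{ST}.

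Let $\cP$ have rank $r\ge2$ and type $e$ over $\F_q$, where $q=p^h$ with $p$ prime (see Table~\ref{tab}). An $m$-ovoid of $\cP$ has $m\sigma_r$ points, where $\sigma_r=q^{r+e-1}+1$ is the \emph{ovoid number}. The set of all points is an $m$-ovoid with $m=(q^r-1)/(q-1)$, and the question is how much smaller $m$ can be.

The known answers split the polar spaces into two groups. In $\sW(2r-1,q)$, $\sQ^-(2r+1,q)$ and $\sH(2r,q)$, an $m$-ovoid has only two intersection numbers with hyperplanes, so it defines a strongly regular graph. Bamberg, Kelly, Law and Penttila \cite{BKLP} deduced from this that
\begin{equation}\label{eq:BKLP}
 m\ge\frac{\sqrt{4q^{r+e-1}+9}-3}{2(q-1)};
\end{equation}
see \cite{DMS,GMP,HM} for more on these families. In $\sQ^+(2r-1,q)$, $\sH(2r-1,q)$ and $\sQ(2r,q)$ with $q$ odd, the intersections with non-tangent hyperplanes are not determined and this argument breaks down. Here Blokhuis and Moorhouse \cite{BM,Moorhouse} excluded $m=1$ in large rank by a $p$-rank argument. Bamberg, Bishnoi, Ihringer and Ravi \cite[Corollary 1.2]{BBIR} combined $p$-ranks with Ramsey's theorem to prove that
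\begin{equation}\label{eq:BBIR}
 m\ge\frac{r-1}{(p-1)\log_p(2r+2+p)}
\end{equation}
in every polar space. To our knowledge, this is the best bound for the second group when $q$ is fixed and $r$ is large. It leaves $m$ anywhere between $r/\log r$ and $q^r$.

\textit{In this paper} we show that the growth is exponential in all six families.

\begin{Theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every $m$-ovoid of a finite classical polar space of rank $r$ over $\F_q$, $q=p^h$, satisfies
\[
 m\ge q^{\,c(r-h)/p^3-1}.
\]
\end{Theorem}

Thus the least possible $m$ is $q^{\Theta(r)}$ as soon as $r\ge 2h+4p^3/c$, with implied constants depending only on $p$. At the cost of a logarithm, the exponent can be made independent of the characteristic.

\begin{Theorem}\label{thm:uniform}
There is an absolute constant $c>0$ such that every $m$-ovoid of a finite classical polar space of rank $r$ over $\F_q$ satisfies
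\[
 m\ge q^{-1}\exp(cr/\log r).
\]
\end{Theorem}

Our constants are small, so \eqref{eq:BKLP} remains stronger for the three families to which it applies. Also, both theorems are void when $q$ is very large compared with $r$, whereas \eqref{eq:BBIR} does not depend on $h$.

We next consider partial $m$-ovoids. In Section~\ref{sec:poisson} we show that, unless $m$ is exponentially large, such a set meets a random generator much as a random set would. Write $(x)_k=x(x-1)\cdots(x-k+1)$, and recall that a Poisson variable $Y$ with mean $\mu$ has $\E(Y)_k=\mu^k$.

\begin{Theorem}\label{thm:poisson}
There is an absolute constant $c>0$ with the following property. Let $\cO$ be a partial $m$-ovoid of a finite classical polar space of rank $r$ over a field of order $q$ and characteristic $p$. Let $X$ be the number of points of $\cO$ on a uniformly random generator, and let $\mu=\E X=|\cO|/\sigma_r$. Then for every $k\ge1$,
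\[
 \bigl|\E(X)_k-\mu^k\bigr|\le (mq)^{10k}\,p^{-cr/p^3}.
\]
\end{Theorem}

A Poisson variable often exceeds its mean, while $X$ never exceeds $m$. This forces $\mu$ to be well below $m$.

\begin{Corollary}\label{cor:partial}
There is an absolute constant $c>0$ such that, in the setting of Theorem~\ref{thm:poisson}, for every integer $k$ with $1\le k\le m$ and $(mq)^k\le p^{cr/p^3}$ we have
\[
 |\cO|\le\Bigl(m-\tfrac12\sqrt{km}\Bigr)\sigma_r .
\]
\end{Corollary}

For fixed $q$, the Ramsey bound of \cite{BBIR} improves on the trivial bound $m\sigma_r$ only when $m=O(r)$. Corollary~\ref{cor:partial} does so up to exponentially large $m$. The following simple construction, proved in Section~\ref{sec:construction}, shows that it is not far from the truth.

\begin{Proposition}\label{prop:random}
For $1\le m\le(q^r-1)/(q-1)$, every finite classical polar space of rank $r$ over $\F_q$ has a partial $m$-ovoid with at least $(m-6r\sqrt{m\log q})\,\sigma_r$ points.
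\end{Proposition}

So for each $q$ there is a $\gamma>0$ such that, for large $r$ and $r\le m\le q^{\gamma r}$, the largest partial $m$-ovoid has $(m-d)\sigma_r$ points with
\[
 \Omega\Bigl(\sqrt{mr/\log m}\Bigr)\le d\le O\bigl(r\sqrt m\bigr).
\]
In particular, partial $m$-ovoids with $(1-o(1))m\sigma_r$ points exist once $m/r^2\to\infty$. Hence no upper bound that saves a constant factor on their size can give Theorem~\ref{thm:main}.

The idea of the proofs is as follows; we ignore factors polynomial in $mq$. The vectors representing an $m$-ovoid form a set $A$ of size $q^r$ in a space of size $q^{2r}$. Tangent hyperplanes alone show that the Fourier transform of $A$ has size $q^r$ on all of $A$. This already makes the number of solutions of $x_1+x_2=x_3+x_4$ in $A$ nearly maximal. By the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}, much of $A$ then lies in a coset of an $\F_p$-subspace of size $q^r$. We show that such a coset is incompatible with small intersections with generators.

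The passage from a large Fourier correlation to a subspace is a known device, going back to Gowers \cite{Gowers}. Its closest earlier use that we know is in the testing of stabiliser states, where it is applied to self-dual distributions on a binary symplectic space by Arunachalam and Dutt \cite{AD}, Bao, van Dordrecht and Helsen \cite{BDH}, and Mehraban and Tahmasbi \cite{MT}. We have not seen it applied to ovoids.

\section{Background on finite classical polar spaces}\label{sec:background}

Logarithms are natural unless a base is shown. The letters $c$ and $C$ denote positive absolute constants that may change between statements.

Let $V$ be the $n$-dimensional vector space over $\F_q$ underlying $\cP$. We always write $q$ for the order of the defining field, so $q$ is a square in the Hermitian case. For even $q$ we replace $\sQ(2r,q)$ by the isomorphic space $\sW(2r-1,q)$. Then $V$ carries a non-degenerate reflexive sesquilinear form $B$, linear in its first argument, and $\perp$ refers to $B$.

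\begin{table}[ht]
\caption{The finite classical polar spaces of rank $r$.}\label{tab}
\begin{tabular}{llccc}
\toprule
Polar space & Notation & $n$ & Type $e$ & $\Phi(y)$\\
\midrule
Symplectic & $\sW(2r-1,q)$ & $2r$ & $1$ & $0$\\
Hermitian & $\sH(2r-1,q)$ & $2r$ & $1/2$ & $B(y,y)$\\
Hermitian & $\sH(2r,q)$ & $2r+1$ & $3/2$ & $B(y,y)$\\
Hyperbolic & $\sQ^+(2r-1,q)$ & $2r$ & $0$ & $Q(y)$\\
Parabolic & $\sQ(2r,q)$ & $2r+1$ & $1$ & $Q(y)$\\
Elliptic & $\sQ^-(2r+1,q)$ & $2r+2$ & $2$ & $Q(y)$\\
\bottomrule
\end{tabular}
\end{table}

Define $\Phi$ as in Table~\ref{tab}, where $Q$ is the quadratic form with polar form $B$. It takes values in $\F_{q_0}$, where $q_0=\sqrt q$ in the Hermitian case and $q_0=q$ otherwise. A vector $y$ is \emph{singular} if $\Phi(y)=0$, and a subspace is \emph{totally singular} if both $\Phi$ and $B$ vanish on it. The points and generators of $\cP$ are the totally singular $\F_q$-subspaces of dimension $1$ and $r$. All dimensions are vector space dimensions.

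We use the following standard facts \cite[Chapter 2]{BvM}. Put $\sigma_j=q^{j+e-1}+1$. There are $\sigma_1\cdots\sigma_r$ generators, and each point lies on a fraction $1/\sigma_r$ of them. If $U$ is a totally singular $\F_q$-subspace of dimension $j<r$, then $U^\perp/U$ carries a polar space of the same kind and of rank $r-j$. Its generators are the spaces $G/U$, where $G\supseteq U$ is a generator of $\cP$. For $j\ge1$ we have
\begin{equation}\label{eq:sizes}
 q^{j-1}\le\sigma_j\le(q-1)\sigma_j\le q^{j+2},\qquad q\sigma_{j}-\sigma_{j+1}=q-1,\qquad q^{2r}\le|V|\le q^{2r+2}.
\end{equation}

\subsection{Weighted sets and their Fourier transforms}

As in \cite{DMS,GMP}, we allow multiplicities in order to pass to quotients. Let $f$ assign a non-negative integer to each point of $\cP$. For a subspace $S$, let $f(S)$ be the total weight of the points of $\cP$ in $S$, and put $|f|=f(V)$. We call $f$ \emph{$m$-bounded} if $f(G)\le m$ for all generators $G$. The average of $f(G)$ over all generators is
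\[
 \mu(f):=|f|/\sigma_r,
\]
so $\mu(f)\le m$ when $f$ is $m$-bounded.

For $U$ as above, define $f_U$ on the points $S/U$ of the quotient by $f_U(S/U)=f(S)-f(U)$. Then $f_U(G/U)=f(G)-f(U)$ and $|f_U|=f(U^\perp)-f(U)$. So if $f$ is $m$-bounded, then so is $f_U$, and
\begin{equation}\label{eq:perp}
 f(U^\perp)\le f(U)+(m-f(U))\sigma_{r-j}\le m\sigma_{r-j}.
\end{equation}
The first inequality is an equality when $f$ is the characteristic function of an $m$-ovoid.

The pairing $\langle x,y\rangle=\Tr_{\F_q/\F_p}B(x,y)$ is $\F_p$-bilinear, non-degenerate, and symmetric or alternating. We write $Z^\circ$ for the annihilator of an $\F_p$-subspace $Z$ under this pairing, so $|Z||Z^\circ|=|V|$ and $Z^{\circ\circ}=Z$. Let $\omega=\exp(2\pi i/p)$. For $g\colon V\to\mathbb R$ and $S\subseteq V$ put
\[
 g(S)=\sum_{x\in S}g(x),\qquad \widehat g(y)=\sum_{x\in V}g(x)\omega^{\langle x,y\rangle},\qquad (g*g)(x)=\sum_{z\in V}g(z)g(x-z).
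\]
The \emph{additive energy} of $g$ is
\begin{equation}\label{eq:energy}
 \cE(g):=\sum_{x}(g*g)(x)^2=\frac1{|V|}\sum_y|\widehat g(y)|^4 ,
\end{equation}
where the equality is Parseval's identity.

The \emph{lift} of $f$ is the function $F$ on $V$ that equals $f(P)$ on the non-zero vectors of each point $P$ of $\cP$, and is zero elsewhere. A point of weight $1$ contributes $q-1$ to $\widehat F(y)$ if it lies in $y^\perp$, and $-1$ otherwise. Hence
\begin{equation}\label{eq:hat}
 \widehat F(y)=q\,f(y^\perp)-|f|.
\end{equation}
If $f$ is $m$-bounded, then $0\le F\le m$ and
\begin{equation}\label{eq:mass}
 F(V)=(q-1)|f|\le mq^{r+2}.
\end{equation}

\subsection{Some results from additive combinatorics}

We quote three theorems. In each, $A$ is a non-empty subset of a finite vector space over $\F_p$, and $K\ge2$.

\begin{Theorem}[Balog--Szemer\'edi--Gowers \cite{BS,Gowers}, see {\cite[\S2.5]{TV}}]\label{thm:BSG}
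If $\cE(1_A)\ge|A|^3/K$, then there is a set $A'\subseteq A$ with $|A'|\ge K^{-C}|A|$ and $|A'+A'|\le K^C|A'|$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.1]{GGMT2}}]\label{thm:PFR}
If $|A+A|\le K|A|$, then $A$ is covered by at most $(2K)^{Cp^3}$ cosets of a subspace of size at most $|A|$.
\end{Theorem}

A \emph{convex coset progression} of dimension $d$ is a set $H+\psi(\mathbb Z^d\cap\Omega)$, where $H$ is a subgroup, $\psi$ is a homomorphism defined on $\mathbb Z^d$, and $\Omega\subseteq\mathbb R^d$ is a centrally symmetric convex body. In our setting it contains $H$ and lies in the subspace $H+\psi(\mathbb Z^d)$, which has size at most $p^d|H|$.

\begin{Theorem}[Raghavan {\cite[Theorem 1.4]{Raghavan}}]\label{thm:Rag}
If $|A+A|\le K|A|$ and $D=C\log(3K)\log\log(3K)$, then $A$ is covered by at most $\exp(D)$ translates of a convex coset progression of dimension at most $D$ and size at most $\exp(D)|A|$.
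\end{Theorem}

Among the results of the introduction, only Theorem~\ref{thm:uniform} depends on this recent preprint. With the bound $D=\log^{3+o(1)}K$ from \cite{Sanders} in its place, our proof gives $mq\ge\exp(r^{1/3-o(1)})$.

\section{An additive bound on partial \texorpdfstring{$m$}{m}-ovoids}\label{sec:energy}

In this section $f$ is an $m$-bounded function on a polar space of rank $r\ge2$, and $F$ is its lift. We prove that $F$ has small energy. First, large energy would concentrate $F$ on a coset.

\begin{Lemma}\label{lem:structure}
Suppose that $L\ge mq$ and $\cE(F)\ge q^{3r}/L$. Put $\Lambda=\log(3L)\log\log(3L)$.
\begin{enumerate}[(a)]
\item There are an $\F_p$-subspace $W$ and $a\in V$ with $|W|\le L^2q^r$ and $F(W+a)\ge L^{-Cp^3}q^r$.
\item There are an $\F_p$-subspace $W$ and $a\in V$ with $|W|\le p^{C\Lambda}q^r$ and $F(W+a)\ge\exp(-C\Lambda)q^r$.
\end{enumerate}
\end{Lemma}

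\begin{proof}
Note that $L\ge2$, so $\log(3L)\le2\Lambda$. Let $A$ be the support of $F$. By \eqref{eq:mass} we have $|A|\le L^2q^r$. Since $F\le m1_A$,
\[
 |A|^3\ge\cE(1_A)\ge m^{-4}\cE(F)\ge L^{-5}q^{3r}\ge L^{-11}|A|^3 .
\]
In particular $|A|\ge L^{-2}q^r$. Theorem~\ref{thm:BSG} gives $A'\subseteq A$ with $|A'|\ge L^{-O(1)}q^r$ and $|A'+A'|\le L^{O(1)}|A'|$.

For (a), apply Theorem~\ref{thm:PFR} to $A'$ and take a coset containing the most elements of $A'$. As $F\ge1_{A'}$, this coset has the stated weight.

For (b), apply Theorem~\ref{thm:Rag} to $A'$, so that $D=O(\Lambda)$. The progression lies in a subspace $W$ with $|W|\le p^D\exp(D)L^2q^r\le p^{O(\Lambda)}q^r$. Some coset of $W$ contains at least $\exp(-D)|A'|\ge\exp(-O(\Lambda))q^r$ elements of $A'$.
\end{proof}

On the other hand, the bound on generators prevents such concentration.

\begin{Lemma}\label{lem:coset}
Let $1\le j\le r-1$, and let $W$ be an $\F_p$-subspace with $\dim_{\F_p}W^\circ\ge3hj$. Then $F(W+a)\le mq^{r+3}p^{-j}$ for every $a\in V$.
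\end{Lemma}

\begin{proof}
We first find a totally singular $\F_p$-subspace $U\subseteq W^\circ$ with $|U|=p^j$. Suppose that we have found one, $U_i$, of size $p^i$ with $0\le i<j$. The space $W^\circ\cap U_i^\perp$ contains $U_i$ and has $\F_p$-codimension at most $hi$ in $W^\circ$. So a complement of $U_i$ in it has $\F_p$-dimension at least
\[
 3hj-(h+1)(j-1)\ge hj+h+1>2h .
\]
The equation $\Phi(y)=0$ is a system of at most $h$ homogeneous quadratic equations over $\F_p$. By the Chevalley--Warning theorem it has a solution $y\ne0$ in this complement, and $U_i+\F_py$ is totally singular. This constructs $U$.

The $\F_q$-span $T$ of $U$ is totally singular, say of $\F_q$-dimension $s$ with $1\le s\le j$. We claim that
\begin{equation}\label{eq:fibre}
 F(x+T^\perp)\le mq^{r-s+3}\qquad\text{for all }x\in V.
\end{equation}
If $x\in T^\perp$, the left side is $(q-1)f(T^\perp)\le(q-1)m\sigma_{r-s}$ by \eqref{eq:perp}. Otherwise $T'=T\cap x^\perp$ has dimension $s-1$. The coset $x+T^\perp$ then lies in $T'^\perp$ and contains at most one vector of each point. So its weight is at most $f(T'^\perp)\le m\sigma_{r-s+1}$. In both cases \eqref{eq:sizes} gives \eqref{eq:fibre}.

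Finally, $W+a\subseteq U^\circ+a$, and the latter is a union of $q^s/p^j$ cosets of $T^\perp$.
\end{proof}

\begin{Proposition}\label{prop:energy}
There is an absolute constant $c_0\in(0,1]$ such that if $L\ge mq$ and $\cE(F)\ge q^{3r}/L$, then
\[
 L\ge p^{c_0r/p^3}\qquad\text{and}\qquad L\ge\exp(c_0r/\log r).
\]
\end{Proposition}

\begin{proof}
Since $L\ge p\ge 2$, we may assume that $r\ge42$ by taking $c_0$ small. Put $j=\lfloor r/6\rfloor\ge r/7$. An $\F_p$-subspace $W$ with $|W|\le q^{3r/2}$ has $\dim_{\F_p}W^\circ\ge rh/2\ge3hj$. So by Lemma~\ref{lem:coset},
\begin{equation}\label{eq:spread}
 F(W+a)\le L^3q^rp^{-r/7}\qquad\text{whenever }|W|\le q^{3r/2}.
\end{equation}

Take $W$ and $a$ from Lemma~\ref{lem:structure}(a). Either $L^2>q^{r/2}$, or \eqref{eq:spread} applies and gives $L^{Cp^3+3}\ge p^{r/7}$. The first bound follows.

Now take $W$ and $a$ from Lemma~\ref{lem:structure}(b). Either $C\Lambda>r/2$, or \eqref{eq:spread} applies and gives $\exp(C\Lambda)L^3\ge2^{r/7}$. In both cases $\Lambda\ge cr$. Hence either $\log(3L)\ge r$ or $\log(3L)\ge cr/\log r$. As $3L\le L^3$, the second bound follows.
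\end{proof}

\section{Non-existence of \texorpdfstring{$m$}{m}-ovoids}\label{sec:nonexistence}

Let $f$ be the characteristic function of an $m$-ovoid. Its lift $F$ is the characteristic function of a set $A=-A$ of non-zero singular vectors. Put
\[
 b=m(q-1),\qquad \tau=q^{r+e-1},\qquad\text{so that}\qquad |A|=b(\tau+1).
\]
If $m>q^{r-4}$, then $mq\ge\max(q,q^{r-3})\ge q^{r/4}$, and Theorems~\ref{thm:main} and~\ref{thm:uniform} hold for small $c$. So in their proofs we assume that $m\le q^{r-4}$. Then
\begin{equation}\label{eq:small}
 \tau-2b\ge q^{r-1}-2q^{r-3}\ge q^{r-2}.
\end{equation}

For a point $P$, the equality case of \eqref{eq:perp} is the familiar formula $f(P^\perp)=m\sigma_{r-1}-q^{r+e-2}f(P)$ of \cite{BKLP}. With \eqref{eq:sizes} and \eqref{eq:hat}, it becomes
\begin{equation}\label{eq:eigen}
 \widehat F(y)=b-\tau F(y)\qquad\text{for every singular }y\ne0 .
\end{equation}
Thus $|\widehat F|\ge q^{r-2}$ on $A$, and $|A|\ge q^{r-1}$. Keeping only the terms $y\in A$ in \eqref{eq:energy}, we obtain
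\begin{equation}\label{eq:large}
 \cE(F)\ge\frac{q^{r-1}q^{4(r-2)}}{q^{2r+2}}=q^{3r-11}\ge\frac{q^{3r}}{L},\qquad\text{where }L=(mq)^{11}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By \eqref{eq:large} and Proposition~\ref{prop:energy}, we have $(mq)^{11}\ge\exp(c_0r/\log r)$.
\end{proof}

In the same way we get $(mq)^{11}\ge p^{c_0r/p^3}$, which is already exponential in $r$ for fixed $q$. To replace the base $p$ by $q$, we need a stronger form of Lemma~\ref{lem:coset} that exploits the exactness of \eqref{eq:eigen}.

\begin{Lemma}\label{lem:vanishing}
Let $\nu$ be a probability distribution on $V$ with $\widehat\nu(y)=0$ for every singular $y\ne0$. Then for every $\F_p$-subspace $Z$ and every $a\in V$,
\[
 \nu(Z^\circ+a)\le q^{(h+5)/2}\,|Z|^{-1/2}.
\]
\end{Lemma}

\begin{proof}
The hypothesis is invariant under translating $\nu$, so we may take $a=0$. Let $\cQ(Z)$ be the $\F_p$-space of restrictions to $Z$ of the quadratic forms $\Tr_{\F_{q_0}/\F_p}(t\Phi)$, $t\in\F_{q_0}$. Its dimension $d$ is at most $h$. Put $D(Z)=|Z|^{1/2}\nu(Z^\circ)$. It suffices to prove, by induction on $d$, that $D(Z)\le p^{d(d+5)/2}$.

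For $\varphi\in\cQ(Z)$ and $x\in V$, define
\[
 s_\varphi(x)=\frac1{|Z|}\sum_{y\in Z}\omega^{\varphi(y)+\langle x,y\rangle},\qquad
 \Gamma(\varphi)=\sum_{x\in V}\nu(x)s_\varphi(x)=\frac1{|Z|}\sum_{y\in Z}\omega^{\varphi(y)}\,\widehat\nu(y).
\]
For $y\in Z$, the sum $\sum_\varphi\omega^{\varphi(y)}$ is $p^d$ if $y$ is singular and $0$ otherwise. So the hypothesis gives $\sum_\varphi\Gamma(\varphi)=p^d/|Z|$. Since $\Gamma(0)=\nu(Z^\circ)$,
\begin{equation}\label{eq:gauss}
 \nu(Z^\circ)\le\frac{p^d}{|Z|}+\sum_{\varphi\ne0}|\Gamma(\varphi)|.
\end{equation}
This settles the case $d=0$.

Now let $\varphi\ne0$, and let $R\subseteq Z$ be the radical of its polar form. Then $\varphi$ is additive on $R$, and vanishes on $R$ if $p$ is odd. So $Z_\varphi=\{u\in R:\varphi(u)=0\}$ is a subspace of index at most $2$ in $R$. Expanding the square gives
\[
 |s_\varphi(x)|^2=\frac1{|Z|^2}\sum_{y,u\in Z}\omega^{\varphi(y+u)-\varphi(y)+\langle x,u\rangle}
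 =\frac1{|Z|}\sum_{u\in R}\omega^{\varphi(u)+\langle x,u\rangle}.
\]
The last sum is a character sum over $R$. It is at most $|R|\le2|Z_\varphi|$, and it vanishes unless $x\in Z_\varphi^\circ$. Hence
\[
 |Z|^{1/2}\,|\Gamma(\varphi)|\le\sqrt2\,D(Z_\varphi).
\]
As $\varphi$ vanishes on $Z_\varphi$, we have $\dim\cQ(Z_\varphi)\le d-1$. By \eqref{eq:gauss} and induction,
\[
 D(Z)\le p^d+\sqrt2\,p^d\,p^{(d-1)(d+4)/2}\le p^{d+2}\,p^{(d-1)(d+4)/2}=p^{d(d+5)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r\ge h$. Put $F_0=F-b1_{\{0\}}$ and
\[
 g=F_0*F_0+\tau F_0=F*F+(\tau-2b)F+(b^2-\tau b)1_{\{0\}} .
\]
By \eqref{eq:eigen}, $\widehat{F_0}$ takes only the values $0$ and $-\tau$ on non-zero singular vectors. So $\widehat g=\widehat{F_0}\,(\widehat{F_0}+\tau)$ vanishes on them.

Since $(F*F)(0)=|A|=b(\tau+1)$, we have $g(0)=b^2+b>0$. Together with \eqref{eq:small}, this shows that $g\ge q^{r-2}F\ge0$ everywhere. Also $\widehat{F_0}(0)=b\tau$, so
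\[
 g(V)=b(b+1)\tau^2\le(mq)^2q^{2r+2}.
\]
Thus $\nu=g/g(V)$ satisfies the hypothesis of Lemma~\ref{lem:vanishing}.

Let $L=(mq)^{11}$. By \eqref{eq:large} we may take $W$ and $a$ from Lemma~\ref{lem:structure}(a). Then
\[
 \nu(W+a)\ge\frac{q^{r-2}\cdot L^{-Cp^3}q^r}{(mq)^2q^{2r+2}}\ge L^{-Cp^3-1}.
\]
On the other hand $|W^\circ|\ge q^r/L^2$, so Lemma~\ref{lem:vanishing} with $Z=W^\circ$ gives
\[
 \nu(W+a)\le q^{(h+5)/2}Lq^{-r/2}\le L^2q^{-(r-h)/2}.
\]
Therefore $(mq)^{11(Cp^3+3)}\ge q^{(r-h)/2}$, which proves the theorem.
\end{proof}

\begin{Remark}
In $\sW(2r-1,q)$, $\sQ^-(2r+1,q)$ and $\sH(2r,q)$, equation \eqref{eq:eigen} holds for every $y\ne0$ \cite{BKLP}. There $g$ is constant, and comparing $g(0)$ with its value on $A$ gives $b^2+b\ge\tau-2b$, which is exactly \eqref{eq:BKLP}. So $g$ is what remains of the strongly regular graph in the other three families.
\end{Remark}

\section{A Poisson law for partial \texorpdfstring{$m$}{m}-ovoids}\label{sec:poisson}

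Throughout this section $M=mq$. For an $m$-bounded function $f$ on a polar space of rank $r$, let $X_f=f(G)$ for a uniformly random generator $G$. We measure how far $f$ is from being a set by
\[
 \kappa(f)=\frac1{\sigma_r}\sum_Pf(P)\bigl(f(P)-1\bigr).
\]
We first show that when the energy is small, passing to the quotient at a typical point of $f$ hardly changes $\mu$ and keeps $\kappa$ small.

\begin{Lemma}\label{lem:quotient}
Let $f$ be $m$-bounded in rank $r\ge2$, with lift $F$. Suppose that $\cE(F)\le\eps^4q^{3r}$, where $q^{-r}\le\eps\le1$. Then
\[
 \frac1{\sigma_r}\sum_Pf(P)\,|\mu(f_P)-\mu(f)|\le M^7\eps
 \qquad\text{and}\qquad
 \frac1{\sigma_r}\sum_Pf(P)\,\kappa(f_P)\le m\kappa(f)+M^7\eps .
\]
\end{Lemma}

\begin{proof}
Put $N=q^r$. We use $F(V)\le M^2N$ and $\sigma_r\sigma_{r-1}\ge N^2/q^3$ repeatedly.

If $y$ spans $P$, then \eqref{eq:sizes}, \eqref{eq:hat} and $|f_P|=f(P^\perp)-f(P)$ give
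\[
 \sigma_{r-1}\bigl(\mu(f_P)-\mu(f)\bigr)=\frac{\widehat F(y)}q-\frac{q-1}q\,\mu(f)-f(P).
\]
The right side has absolute value at most $|\widehat F(y)|+2m$. By H\"older's inequality on the support of $F$,
\[
 \sum_yF(y)|\widehat F(y)|\le m(M^2N)^{3/4}\bigl(|V|\,\cE(F)\bigr)^{1/4}\le M^3\eps N^2 .
\]
So the first sum is at most $M^6\eps+2m^2q^2/N\le M^7\eps$.

For the second sum, $\sigma_{r-1}\kappa(f_P)=\sum_\ell w_\ell(w_\ell-1)$, where $\ell$ runs over the lines of $\cP$ through $P$ and $w_\ell=f(\ell)-f(P)$. With $R$ and $S$ running over the points of $\ell$ other than $P$,
\[
 w_\ell(w_\ell-1)=\sum_Rf(R)\bigl(f(R)-1\bigr)+\sum_{R\ne S}f(R)f(S).
\]
Summing first over $P$ for fixed $R$, the terms of the first kind contribute
\[
 \frac1{\sigma_r}\sum_Rf(R)\bigl(f(R)-1\bigr)\mu(f_R)\le m\kappa(f).
\]
If $P,R,S$ are distinct points of a line, then each non-zero vector of $P$ is a sum of non-zero vectors of $R$ and $S$. So by the Cauchy--Schwarz inequality, the terms of the second kind contribute at most
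\[
 \frac{q^3}{N^2}\sum_yF(y)(F*F)(y)\le\frac{q^3}{N^2}\,(mM^2N)^{1/2}\,\cE(F)^{1/2}\le M^7\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\eps=p^{-c_0r/(8p^3)}$, with $c_0$ from Proposition~\ref{prop:energy}. We prove the bound $M^{10k}\eps$. Both $\E(X)_k$ and $\mu^k$ lie in $[0,m^k]$, so there is nothing to prove if $M^k\ge1/\eps$. We may therefore assume that $M<1/\eps$ and $k\le r/2$.

Consider polar spaces of the same kind as $\cP$ and of rank $s\ge2$ with $r/2\le s\le r$. In each of them, the lift $F$ of any $m$-bounded function satisfies $\cE(F)\le\eps^4q^{3s}$. Indeed, otherwise Proposition~\ref{prop:energy} would apply with some $L<\eps^{-4}\le p^{c_0s/p^3}$, a contradiction. Also $\eps\ge q^{-s}$, so Lemma~\ref{lem:quotient} is available in these ranks.

We claim that for all $j\ge1$ and all $m$-bounded $f$ in rank $s$ with $r/2+j-1\le s\le r$,
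\begin{equation}\label{eq:induction}
 \bigl|\E(X_f)_j-\mu(f)^j\bigr|\le M^{10j}\bigl(\kappa(f)+\eps\bigr).
\end{equation}
The theorem is the case $j=k$ and $s=r$, since a set has $\kappa=0$.

For $j=1$ the left side is zero. Let $j\ge2$. Write $(X_f)_j=\sum_{P\subseteq G}f(P)\,(X_f-1)_{j-1}$ and condition on $P\subseteq G$. This gives
\[
 \E(X_f)_j=\frac1{\sigma_s}\sum_Pf(P)\;\E\bigl(f(P)-1+X_{f_P}\bigr)_{j-1}.
\]
For non-negative integers $u,v$ with $u+v\le m$, counting $(j-1)$-tuples of distinct elements shows that
\[
 0\le(u+v)_{j-1}-(v)_{j-1}\le u(j-1)m^{j-2}\le uM^j .
\]
We now make three replacements in the sum over $P$. Note that the weights $f(P)/\sigma_s$ add up to $\mu(f)\le m$.
\begin{enumerate}[(i)]
\item Deleting the summand $f(P)-1$ changes the sum by at most $M^j\kappa(f)$.
\item Replacing $\E(X_{f_P})_{j-1}$ by $\mu(f_P)^{j-1}$ changes it by at most $M^{10(j-1)}\bigl(m\kappa(f)+M^7\eps+m\eps\bigr)$, by induction and Lemma~\ref{lem:quotient}.
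\item Replacing $\mu(f_P)^{j-1}$ by $\mu(f)^{j-1}$ changes it by at most $(j-1)m^{j-2}M^7\eps\le M^{j+7}\eps$, by Lemma~\ref{lem:quotient}.
\end{enumerate}
The result is $\mu(f)^j$. As $M\ge2$, the three errors add up to at most $M^{10j}(\kappa(f)+\eps)$. This proves \eqref{eq:induction}.
\end{proof}

To bound $\mu$, we test these moments against a polynomial that is non-negative on $[0,m]$.

\begin{proof}[Proof of Corollary~\ref{cor:partial}]
If $\mu\le m/2$ we are done, because $k\le m$. So assume that $\mu>m/2\ge1/2$, and let $Y$ be a Poisson variable with mean $\mu$. The normalised Charlier polynomials
\[
 u_j(x)=\frac1{\sqrt{j!\,\mu^j}}\sum_{i=0}^j\binom ji(-\mu)^{j-i}(x)_i
\]
are orthonormal for the law of $Y$ and satisfy
\[
 xu_j=\sqrt{(j+1)\mu}\;u_{j+1}+(\mu+j)u_j+\sqrt{j\mu}\;u_{j-1};
\]
see \cite[Chapter VI, \S1]{Chihara}. Put $\pi(x)=(m-x)\bigl(u_{k-1}(x)+u_k(x)\bigr)^2$. Then $\E\pi(X)\ge0$ since $X\le m$, while
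\[
 \E\pi(Y)=2\Bigl(m-\mu-k+\tfrac12-\sqrt{k\mu}\Bigr).
\]

For integers $0\le x\le2k+1\le3m$ we have $|u_j(x)|\le(\mu+x)^j2^{j/2}\le M^{3j}$, and so $|\pi(x)|\le M^{6k+3}$. Write $\pi(x)=\sum_{i=0}^{2k+1}a_i(x)_i$. Here $i!\,a_i$ is the $i$-th forward difference of $\pi$ at $0$, so $|a_i|\le(2^i/i!)M^{6k+3}\le M^{6k+4}$. With $c_1$ the constant of Theorem~\ref{thm:poisson}, it follows that
\[
 |\E\pi(X)-\E\pi(Y)|\le(2k+1)M^{6k+4}M^{10(2k+1)}p^{-c_1r/p^3}\le M^{42k}p^{-c_1r/p^3}.
\]
This is at most $1$ if we take $c=c_1/42$. Hence $\E\pi(Y)\ge-1$, that is,
\[
 m-\mu\ge k-1+\sqrt{k\mu}\ge\tfrac12\sqrt{km}.\qedhere
\]
\end{proof}

\section{A probabilistic construction}\label{sec:construction}

The construction is the random choice used in \cite[Theorem 1.4]{BBIR}, at a higher density.

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Let $t=3r\sqrt{m\log q}$. We may assume that $t<m$, since otherwise the empty set suffices. Keep each point independently with probability $(m-t)(q-1)/(q^r-1)$. The number of points kept on a fixed generator is binomial with mean $m-t$. By Bernstein's inequality, it differs from its mean by at least $t$ with probability at most
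\[
 2\exp\bigl(-t^2/(2m)\bigr)=2q^{-9r^2/2}.
\]
By \eqref{eq:sizes} there are at most $q^{3r^2}$ generators. So some outcome has between $m-2t$ and $m$ points on every generator. It is a partial $m$-ovoid, and averaging over generators shows that it has at least $(m-2t)\sigma_r$ points.
\end{proof}

\section{Conclusion}

Over a fixed field, the least $m$ for which an $m$-ovoid exists is exponential in the rank for every family of finite classical polar spaces. The next problem is to find the exponent. Field reduction of $\sQ^-(3,q^s)$ gives an $m$-ovoid of $\sQ^-(4s-1,q)$ with $m=(q^s-1)/(q-1)$ \cite{ST}. This set is also an $m$-ovoid of $\sQ(4s,q)$ and of $\sQ^+(4s+1,q)$, so $m$ can be as small as $q^{r/2}$ in these spaces. Is $m\ge q^{(1/2-o(1))r}$ necessary in all families? Our method loses too much in Theorems~\ref{thm:BSG} and~\ref{thm:PFR} to decide this.

We also do not know whether an exponential bound holds uniformly in $q$. One step would be to remove the factor $q^{h/2}$ from Lemma~\ref{lem:vanishing}, which is the only source of the term $-h$ in Theorem~\ref{thm:main}.

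Finally, Corollary~\ref{cor:partial} and Proposition~\ref{prop:random} determine the deficiency of the largest partial $m$-ovoid up to a factor $O(\sqrt{r\log m})$, for fixed $q$ and $r\le m\le q^{\gamma r}$. We do not know whether random sets are optimal in this range.

\end{document}
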